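\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\x{\times}
\def\but{\setminus}
\def\phi{\varphi}
\def\proH{\operatorname{pro-}\!H}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\derlim}{lim^1}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

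\begin{document}

\title{Compact cores and compact supports in \v Cech homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The natural map $\tau_X$ from \v Cech homology with compact supports to \v Cech homology is in general
neither injective (Alexandrov, 1947) nor surjective (Mishchenko, 1953).
Whether it is surjective for locally compact separable metrizable $X$ was left open by Melikhov,
who proved this in degree $0$.

We show that it is not.
There is a $2$-dimensional closed subset of $\R^4$ whose first \v Cech homology group is $\Z$, while
the first \v Cech homology group with compact supports is zero.
Both dimensions are optimal: $\tau_X$ is surjective in degree $n$ if $\dim X\le n$ or $X\subset\R^{n+2}$.
We also determine all coefficient groups for which $\tau_X$ is always surjective.
They include fields, finite groups and the $p$-adic integers, but not the circle group.
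The proofs adapt the compact core method from the theory of coronated polyhedra.
\end{abstract}

\maketitle

\section{Introduction}

There are two classical extensions of \v Cech homology from compacta to a separable metrizable space $X$.
One is the inverse limit $qH_n(X)$ of the homology groups of the nerves of all open covers of $X$.
The other is the direct limit $pH_n(X)=\colim qH_n(K)$ over all compact $K\subset X$.
(The notation is that of \cite{Me2}.)
They arise from the homology of finite complexes by applying $\lim$ and $\colim$ in opposite orders,
and are related by a natural map
\[\tau_X\colon pH_n(X)\to qH_n(X).\]
A class in its image is said to have {\it compact support}.

Alexandrov \cite{Al} found that $\tau_X$ need not be injective, and Mishchenko \cite{Mi} that it need not be
surjective; see \cite{Me2} for a discussion.
Surjectivity has remained an open problem for {\it local compacta}, that is, locally compact separable
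metrizable spaces \cite{Me2}.
The best results known to us are the following.
Recall from \cite{Me1} that a {\it coronated polyhedron} is a metrizable space which becomes a polyhedron
when a suitable compactum is removed.

\begin{theorem}[Melikhov \cite{Me2}] \label{known}
With integer coefficients, $\tau_X$ is surjective

(a) in degree $0$, if $X$ is a local compactum;

(b) in all degrees, if $X$ is a coronated polyhedron.
\end{theorem}

In this paper we solve the problem in the negative, and find the exact range of dimensions and
coefficients in which the answer is positive.

\subsection{Integer coefficients}

\begin{maintheorem} \label{main-example}
(a) There is a connected $2$-dimensional closed subset $X\subset\R^4$ with $pH_1(X;\Z)=0$ and $qH_1(X;\Z)\simeq\Z$.

(b) For each $n\ge 1$ there is an $(n+1)$-dimensional local compactum in $\R^{n+3}$ which has an integral
\v Cech class of degree $n$ without compact support.
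\end{maintheorem}

\begin{example}[Melting necklace]
The space in (a) is the trace of a necklace in $\R^3$ whose beads form a null-sequence of solenoids.
The string enters and leaves each bead at different composants, and the $i$th bead shrinks to a point at time $i$.
At any moment there are beads left, and they prevent a cycle from going around the necklace.
But an open cover detects only finitely many beads at time $0$, and each of these can be crossed in a way that is
unique up to homology, because it shrinks later on.
The details are in \S\ref{necklace}.
\end{example}

Neither dimension in Theorem \ref{main-example} can be lowered.

\begin{maintheorem} \label{main-sharp}
Let $X$ be a local compactum. Then $\tau_X$ is surjective in degree $n$

(a) with any coefficients, if $\dim X\le n$;

(b) with integer coefficients, if $X$ embeds in $S^{n+2}$.
\end{maintheorem}

Together with Theorem \ref{known}(a), this shows that every integral \v Cech class of a locally compact
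subset of $\R^3$ has compact support.

The complement of a local compactum in a sphere is a coronated polyhedron \cite[Theorem 2.2]{Me1}.
So Theorem \ref{main-example} has a dual form, stated in terms of \v Cech cohomology $\check H^*$.

\begin{corollary} \label{dual}
There is a coronated polyhedron $Y\subset S^4$ such that $\check H^2(Y;\Z)=0$ but $\lim\check H^2(L;\Z)\simeq\Z$,
where $L$ runs over the compact subsets of $Y$.
\end{corollary}

By contrast, the map $\check H^n(Y)\to\lim\check H^n(L)$ is onto for every local compactum $Y$,
by a theorem of Petkova (see \cite[Theorem 1.1]{Me1}).

\subsection{Arbitrary coefficients}
An abelian group is {\it algebraically compact} if it is a direct summand of a group that admits
a compact Hausdorff group topology.

\begin{maintheorem} \label{main-coeff}
The following are equivalent for an abelian group $G$ of coefficients:
\begin{enumerate}
\item $\tau_X$ is surjective in all degrees for all local compacta $X$;
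\item for some $n\ge 1$, $\tau_X$ is surjective in degree $n$ for all local compacta $X$;
\item $G=G_0\oplus T$, where $G_0$ is torsion-free and algebraically compact, and $T$ is a torsion group
which has only finitely many nonzero primary components and is the direct sum of a bounded group and a divisible group.
\end{enumerate}
\end{maintheorem}

\begin{example}
Condition (3) holds for the additive group of any field, for finite groups, for the $p$-adic integers and for
the Pr\"ufer groups.
It fails for $\Z$ and $\Q/\Z$, and also for the compact groups $\R/\Z$ and $\prod_p\Z/p$.
\end{example}

The closest result for compact spaces is Garavaglia's theorem \cite{Ga} that \v Cech homology is exact on
compact pairs precisely when $G$ is algebraically compact.
Condition (3) is strictly stronger.

\begin{problem}
For which coefficient groups does Theorem \ref{main-sharp}(b) remain true?
\end{problem}

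\subsection{Compact cores}
Our method comes from Melikhov's characterization of spaces with a countable polyhedral resolution \cite{Me1}.
There, obstructions that escape to infinity are combined into a single neighborhood, which shows that they are
confined to a compactum; near this compact core one then works with an inverse sequence.
A non-compact local compactum usually has no countable resolution.
We apply the same argument to one homology class at a time, and find that each class has a compact core
(Lemma \ref{core}).
Whether the core can be turned into a support is a question about $\derlim$.

For a compact $K\subset X$ let $\mathbf N_K$ be the kernel of the morphism of homology pro-groups
$\proH_n(K)\to\proH_n(X)$.

\begin{maintheorem} \label{main-ses}
For every local compactum $X$ and any coefficients $G$ there is an exact sequence
\begin{multline*}
0\to\colim_K\lim\mathbf N_K\to pH_n(X)\xrightarrow{\tau_X}qH_n(X)\\
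\to\colim_K\derlim\mathbf N_K\to\colim_K\derlim\proH_n(K).
\end{multline*}
If $G$ is finitely generated, each $\mathbf N_K$ is isomorphic to an inverse sequence of finitely generated groups.
\end{maintheorem}

Two more ingredients are taken from \cite{Me1}.
The coronated structure of $S^{n+2}\but X$ underlies the proof of Theorem \ref{main-sharp}(b), and null-sequences are
used in all our counterexamples to keep a class near its core.
Each bead of the necklace is a variant of the classical failure of exactness in \v Cech homology \cite[\S X.4]{ES}.
Diagonal arguments similar to Lemma \ref{core} also occur in work on strong homology, such as \cite{BBM}.

\section{Compact cores} \label{cores}

\subsection{Conventions}
We write $H_n$ for singular homology, and often omit the coefficient group $G$.
The following facts are standard (see \cite[Chapter I]{MS}).

A class $x\in qH_n(X)$ is the same as a rule that assigns a class $\phi_*x\in H_n(P)$ to each map $\phi\colon X\to P$
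into an ANR, depends only on the homotopy class of $\phi$, and satisfies $(\psi\phi)_*x=\psi_*(\phi_*x)$.
One may equally allow all $P$ having the homotopy type of a CW complex.

If $X$ is a subset of an ANR, its homology pro-groups can be computed from its open neighborhoods $V$,
and likewise for closed pairs.
In particular $qH_n(X)=\lim H_n(V)$, and we write $x_V$ for the coordinates of $x$.

If a compactum is the limit of a sequence of compact polyhedra, then every map of it into an ANR factors up to
homotopy through some term of the sequence, and any two factorizations become homotopic on a later term.
We refer to this as {\it continuity}.

In this section $X$ is a closed subset of $M$, where $M$ is either $I^\infty\x[0,\infty)$ or an open subset of a sphere.
Every local compactum has such an embedding.
Each compactum in $M$ has a base of compact neighborhoods that are homotopy equivalent to compact polyhedra;
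in the second case we take them to be polyhedra.
We fix open sets $O_1\subset O_2\subset\dots$ that cover $M$ and have compact closures.
The letter $V$ denotes an open neighborhood of $X$.

\subsection{Detecting a compact core}

\begin{lemma} \label{core}
For every $x\in qH_n(X)$ there is a $j$ such that, for all $V$, the class $x_V$ lies in the image of
$H_n(V\cap O_j)\to H_n(V)$.
\end{lemma}

\begin{proof}
Suppose not.
Then for each $j$ there is a $V_j$ such that $x_{V_j}$ has nonzero image in $H_n(V_j,\,V_j\cap O_j)$.
By excision, $x_{V_j\cup O_j}$ has nonzero image in $H_n(V_j\cup O_j,\,O_j)$.

The set $V=\bigcap_j(V_j\cup O_j)$ contains $X$.
It is open, because inside any $O_k$ only the terms with $j<k$ matter.
A singular cycle representing $x_V$ lies in some $O_j$.
Since $V\subset V_j\cup O_j$, this cycle also represents $x_{V_j\cup O_j}$, which is a contradiction.
\end{proof}

For the rest of this section, given $x$, we fix $O=O_j$ as in Lemma \ref{core} and put $K=X\cap\bar O$.
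Let $W_1\supset W_2\supset\dots$ be a base of compact neighborhoods of $K$ of the kind described above.
Call $V$ {\it $i$-small} if $V\cap O\subset W_i$.
Since $\bar O\but\Int W_i$ is compact and disjoint from $X$, every $V$ contains an $i$-small one.

Let $n\ge1$.
We say that a class $z\in qH_n(Z)$ is {\it carried} by a compactum $C\subset Z$ if $\phi_*z=0$ for every map
$\phi$ of $Z$ into an ANR such that $\phi|_C$ is null-homotopic.
This holds if $z$ comes from $qH_n(C)$, but the converse is false.

\begin{corollary} \label{carried}
If $n\ge 1$, every $x\in qH_n(X)$ is carried by a compactum.
\end{corollary}

\begin{proof}
Suppose that $\phi|_K$ is null-homotopic, and extend $\phi$ over some $V$.
The extension is null-homotopic on some $W_i\subset V$.
After shrinking $V$ to be $i$-small, it is null-homotopic on $V\cap O$.
So $\phi_*x=0$ by Lemma \ref{core}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-ses}]
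For any compact $K\subset X$ with a neighborhood base $W_i$ as above, the morphism $\proH_n(K)\to\proH_n(X)$ is
represented by the maps $H_n(W_i)\to H_n(V)$, indexed by the pairs $(V,i)$ with $W_i\subset V$.
Let $\mathbf I_K$ be its image.
The derived limits of pro-groups \cite[\S15]{Ma} give an exact sequence, natural in $K$,
\[0\to\lim\mathbf N_K\to qH_n(K)\to\lim\mathbf I_K\to\derlim\mathbf N_K\to\derlim\proH_n(K).\]
Here $\lim\mathbf I_K\subset qH_n(X)$ consists of those $x$ for which $x_V$ comes from $H_n(W_i)$ whenever $W_i\subset V$.
Applying Lemma \ref{core} to an $i$-small subset of $V$, we see that every $x$ lies in some $\lim\mathbf I_K$.
Hence $\colim_K\lim\mathbf I_K=qH_n(X)$, and the asserted sequence is obtained by passing to the direct limit.

If $G$ is finitely generated, so is $H_n(W_i)$, and it has only countably many subgroups.
Consider the pairs $(i,N)$, where $N$ is the kernel of $H_n(W_i)\to H_n(V)$ for some $V\supset W_i$.
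Put $(i',N')\ge(i,N)$ if $i'\ge i$ and $N'$ maps into $N$.
This is a countable directed set, and the original index set maps onto it monotonically.
So $\mathbf N_K$ is isomorphic to a countable system, and hence to a sequence, of such groups $N$.
\end{proof}

\subsection{Detecting a compact support}
For an $i$-small $V$ let $N_i(V)$ be the image of the composition
\[H_{n+1}(V,\,V\cap O)\xrightarrow{\partial}H_n(V\cap O)\to H_n(W_i).\]
These subgroups decrease as $V$ decreases.

\begin{lemma} \label{lifting}
The class $x$ comes from $qH_n(K)$ under either of the following assumptions:

(a) for each $i$ there is a least subgroup among the $N_i(V)$;

(b) the $H_n(W_i)$ carry compact Hausdorff group topologies in which the bonding maps are continuous and all the
$N_i(V)$ are closed.
\end{lemma}

\begin{proof}
For an $i$-small $V$ let $S_i(V)\subset H_n(W_i)$ be the image of the set of all preimages of $x_V$ in $H_n(V\cap O)$.
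It is nonempty by Lemma \ref{core}, so it is a coset of $N_i(V)$.
These cosets decrease with $V$.
If $V$ is $(i+1)$-small, the bonding map sends $S_{i+1}(V)$ onto $S_i(V)$.
Let $S_i=\bigcap_V S_i(V)$.

In case (a), $S_i=S_i(V)$ for all sufficiently small $V$, so the $S_i$ are nonempty and the maps $S_{i+1}\to S_i$ are onto.
In case (b), the $S_i$ are nonempty and compact.
In both cases there is a thread $y=(y_i)$ with $y_i\in S_i$, which is an element of $qH_n(K)$.

Given $V$, choose $i$ with $W_i\subset V$, and an $i$-small $V'\subset V$.
Then $y_i$ is the image of a class in $H_n(V'\cap O)$ that maps to $x_{V'}$.
Hence $y_i$ maps to $x_V$, and so $y$ maps to $x$.
\end{proof}

\begin{remark}
If $n=0$, then $N_i(V)$ is determined by an equivalence relation on the finite set of components of $W_i$.
So assumption (a) holds, and we recover Theorem \ref{known}(a), with any coefficients.
\end{remark}

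\section{Integer coefficients}

In this section $G=\Z$, except in Lemma \ref{product} and in the proof of Theorem \ref{main-sharp}(a).

\subsection{Constructing a class without compact support} \label{necklace}
Let $\Sigma=\lim\R/2^m\Z$ be the dyadic solenoid.
It contains the group $\lim\Z/2^m\Z$ of $2$-adic integers, in which we fix an element $\beta\notin\Q$.
Attach two disjoint arcs to $\Sigma$, each by one endpoint, at the points $0$ and $\beta$.
The resulting continuum $B$ is $1$-dimensional.
By the relative Menger--N\"obeling theorem, it embeds in the unit ball $D\subset\R^3$ so that the free ends of
the arcs are the ends of a diameter $d$.

For $0\le\lambda\le\frac12$ let
\[B(\lambda)=\lambda B\cup\{u\in d\mid |u|\ge\lambda\}.\]
Thus $B(0)=d$.
For $\lambda'\le\lambda$ consider the radial map of $D$ which takes the radii in $[0,\lambda]$ affinely onto $[0,\lambda']$
and the radii in $[\lambda,1]$ affinely onto $[\lambda',1]$.
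It fixes $\partial D$, sends $B(\lambda)$ onto $B(\lambda')$, and depends continuously on $(\lambda,\lambda')$.

Take a simple closed curve $S\subset\R^3$ and disjoint round balls $D_1,D_2,\dots$ converging to a point of $S$
outside of them, such that $S\cap D_i$ is a diameter of $D_i$.
Identify $(D_i,\,S\cap D_i)$ with $(D,d)$ by a similarity.
For $t\in[0,\infty]$ put
\[\lambda_i(t)=\max\{0,\min\{\tfrac12,\,i-t\}\},\]
and let $S_t$ be obtained from $S$ by replacing each $S\cap D_i$ with $B(\lambda_i(t))$.
The copy of $\lambda_i(t)B$ is the $i$th {\it bead} of $S_t$.
For an integer $j$, the beads of $S_j$ with $i\le j$ are points and the others are copies of $B$.
Also $S_\infty=S$.

The radial maps combine into surjections $h_{t,t'}\colon S_t\to S_{t'}$ for $t\le t'$.
They are jointly continuous since the $D_i$ form a null-sequence.
Define
\[X=\bigcup_{0\le t<\infty}S_t\x\{t\}\subset\R^4,\qquad K_j=\bigcup_{0\le t\le j}S_t\x\{t\},\]
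and let $\pi\colon X\to S$ be given by $\pi(u,t)=h_{t,\infty}(u)$.

The set $K_j$ is a continuous image of $S_0\x[0,j]$.
Hence $X$ is connected and closed in $\R^4$, and the $K_j$ are cofinal among its compact subsets.
It is the union of a closed subset of $S\x[0,\infty)$ and countably many cones over $B$, so $\dim X=2$.
The maps $h_{t,t'}$ give a deformation retraction of $K_j$ onto $S_j=S_j\x\{j\}$.
They also show that every bead of $S_j$ is contractible in $X$.

For $m\ge1$ let $\Gamma_{j,m}$ be the finite graph obtained from $S_j$ as follows.
Each bead with $i>j+m$ is collapsed to a point, and in each bead with $j<i\le j+m$ the solenoid is projected onto
the circle $\R/2^m\Z$.
Then $S_j=\lim_m\Gamma_{j,m}$.

A $1$-cycle in $\Gamma_{j,m}$ is determined by its multiplicity $\kappa$ along the string and by the signed lengths $\ell_i$
of its parts in the circles.
The part in each circle has boundary $\kappa([\beta]-[0])$.
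Therefore
\begin{equation} \label{cycles}
H_1(\Gamma_{j,m})=\{(\kappa;\ell_{j+1},\dots,\ell_{j+m})\in\Z^{m+1}\mid \ell_i\equiv\kappa\beta\bmod 2^m\}.
\end{equation}
The bonding maps preserve $\kappa$ and the remaining $\ell_i$.
The homomorphism $\kappa\colon H_1(\Gamma_{j,m})\to\Z$ is onto, and its kernel is generated by the circles.
The map $\pi|_{S_j}$ factors through a map $\pi'\colon\Gamma_{j,m}\to S$, which induces $\kappa$.

\begin{lemma} \label{p-zero}
$qH_1(K_j)=0$ for each $j$.
\end{lemma}

\begin{proof}
By \eqref{cycles}, a thread in $\lim_m H_1(\Gamma_{j,m})$ consists of integers $\kappa$ and $\ell_i$, $i>j$, such that
$\ell_i\equiv\kappa\beta\bmod2^m$ for all large $m$.
So $\ell_i=\kappa\beta$ in the $2$-adic integers.
Since $\beta\notin\Q$, we get $\kappa=0$ and $\ell_i=0$.
\end{proof}

\begin{lemma} \label{q-iso}
$\pi_*\colon qH_1(X)\to H_1(S)=\Z$ is an isomorphism.
\end{lemma}

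\begin{proof}
Let $\phi\colon X\to P$ be a map into an ANR.
By a {\it $j$-approximation} of $\phi$ we mean a map $\psi\colon\Gamma_{j,m}\to P$ such that the composition
$S_j\to\Gamma_{j,m}\to P$ is homotopic to $\phi|_{S_j}$ and $\psi_*$ vanishes on $\ker\kappa$.

Approximations exist.
Indeed, by continuity $\phi|_{S_j}$ factors up to homotopy through some $\Gamma_{j,m_0}$.
It is null-homotopic on each solenoid, as the beads are contractible in $X$.
By continuity again, for large $m$ the composition $\Gamma_{j,m}\to\Gamma_{j,m_0}\to P$ is null-homotopic on the $m_0$ circles with
$i\le j+m_0$.
It is constant on the other circles.

If $\psi$ is a $0$-approximation, then $\psi_*(\gamma)=\kappa(\gamma)\,x_\phi$ for a unique $x_\phi\in H_1(P)$.
Any two $0$-approximations become homotopic on some finer graph.
Since $\kappa$ is onto and is preserved by the bonding maps, $x_\phi$ depends only on the homotopy class of $\phi$.
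It is clearly natural in $P$.
So the $x_\phi$ define a class $x\in qH_1(X)$, and $\pi_*x=1$ because $\pi'$ induces $\kappa$.
Thus $\pi_*$ is onto.

Now let $y\in qH_1(X)$ satisfy $\pi_*y=0$.
By Corollary \ref{carried}, $y$ is carried by some $K_j$.
Given $\phi\colon X\to P$, let $\psi$ be its $j$-approximation, and put
\[\Phi=(\phi,\pi)\colon X\to P\x S,\qquad\Psi=(\psi,\pi')\colon\Gamma_{j,m}\to P\x S.\]
The map $\Phi|_{K_j}$ factors up to homotopy through $\Psi$, so it is null-homotopic in the mapping cone of $\Psi$.
Hence $\Phi_*y$ vanishes in this cone, that is, $\Phi_*y=\Psi_*\gamma$ for some $\gamma\in H_1(\Gamma_{j,m})$.
Projecting to $S$ gives $\kappa(\gamma)=0$.
Projecting to $P$ then gives $\phi_*y=\psi_*\gamma=0$.
As $\phi$ was arbitrary, $y=0$.
\end{proof}

\begin{lemma} \label{product}
Let $Z$ be a local compactum and $k\ge1$.
With any coefficients, $\tau_Z$ in degree $n$ is a direct summand of $\tau_{Z\x S^k}$ in degree $n+k$.
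\end{lemma}

\begin{proof}
Let $Z$ be closed in an ANR $M$, and let $A$ be $Z$ or a compact subset of $Z$.
The sets $V\x S^k$, where $V$ is a neighborhood of $A$ in $M$, are cofinal among the neighborhoods of $A\x S^k$ in $M\x S^k$.
Also, each compact subset of $Z\x S^k$ lies in one of the form $K\x S^k$.
It remains to use the natural isomorphism $H_{n+k}(V\x S^k)\simeq H_{n+k}(V)\oplus H_n(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-example}]
Part (a) follows from Lemmas \ref{p-zero} and \ref{q-iso}.
For (b) with $n\ge2$, take $X\x S^{n-1}\subset\R^4\x S^{n-1}\subset\R^{n+3}$ and use Lemma \ref{product}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dual}]
Let $Y=S^4\but X$, which is the union of an open subset of $\R^4$ and the point at infinity.
The compact subsets of $Y$ are the complements of the open neighborhoods of $X$ in $S^4$.
So Alexander duality gives $\lim\check H^2(L)\simeq qH_1(X)\simeq\Z$.

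On the other hand, the sets $U_j=S^4\but K_j$ are cofinal among the neighborhoods of $Y$, so $\check H^2(Y)=\colim H^2(U_j)$.
By duality, $H_1(U_j)\simeq\check H^2(S_j)=0$ and $H_2(U_j)\simeq\check H^1(S_j)$.
Hence
\[H^2(U_j)\simeq\Hom\big(\colim_m H^1(\Gamma_{j,m}),\,\Z\big)\simeq\lim_m H_1(\Gamma_{j,m})=0.\qedhere\]
\end{proof}

\subsection{Low dimension and low codimension}
We return to an arbitrary local compactum $X$ and to the notation of \S\ref{cores}.
In both parts of Theorem \ref{main-sharp} we verify assumption (a) of Lemma \ref{lifting}.

\begin{proof}[Proof of Theorem \ref{main-sharp}(a)]
Since $\dim X\le n$, the pro-group $\proH_{n+1}(X,K)$ is zero, as one sees from nerves of dimension at most $n$.
Therefore, given $i$, there is a pair of open neighborhoods $(V,W)\subset(M,W_i)$ of $(X,K)$ such that
$H_{n+1}(V,W)\to H_{n+1}(M,W_i)$ is zero.
Choose a neighborhood $V'\subset V$ of $X$ with $V'\cap O\subset W$.
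The map defining $N_i(V')$ factors through this zero map, so $N_i(V')=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-sharp}(b)]
Let $X\subset S^{n+2}$; we may assume that $X$ is not compact.
The set $E=\bar X\but X$ is compact, and is the core of the coronated polyhedron $S^{n+2}\but X$ \cite[\S2.1]{Me1}.
The space $X$ is closed in $M=S^{n+2}\but E$.
We take the $O_j$ to be the complements of a decreasing base of compact polyhedral neighborhoods of $E$.
Thus $O=S^{n+2}\but R$ for a compact polyhedron $R$.

Fix $i$, and let $V_0=S^{n+2}\but(\bar O\but\Int W_i)$.
This is an open set containing $X$, and $V_0\cap O\subset W_i$.
For $V\subset V_0$, the map defining $N_i(V)$ factors through
\[H_{n+1}(V,\,V\cap O)\to H_{n+1}(V_0,\,V_0\cap O).\]
So it suffices to show that the images of these maps stabilize.

Put $L=R\but V$ and $L_0=R\but V_0$.
By excision and Alexander duality \cite[Theorem 6.2.17]{Sp},
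\[H_{n+1}(V,\,V\cap O)\simeq H_{n+1}(S^{n+2}\but L,\,S^{n+2}\but R)\simeq\check H^1(R,L),\]
naturally in $V$.
Thus we are concerned with the images of the restriction maps $\check H^1(R,L)\to H^1(R,L_0)$, where $L$ runs over an upward
directed family of compacta containing $L_0$.
Note that $L_0$ is a compact polyhedron.
Consider the exact sequence
\[\check H^0(L)\xrightarrow{\delta}\check H^1(R,L)\to H^1(R)\to\check H^1(L).\]

The group $\check H^1(L)$ is torsion-free.
So the kernel of $H^1(R)\to\check H^1(L)$ is a pure subgroup of the finitely generated free group $H^1(R)$.
These kernels decrease with growing $L$, and one of minimal rank is the least.

The image of $\check H^0(L)\to H^0(L_0)$ consists of the functions that are constant on the intersection of $L_0$ with each
component of $L$.
Since $L_0$ has finitely many components, there are only finitely many such images, and they stabilize too.

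Let $L$ be so large that both families have stabilized, and let $L'\supset L$.
Given $b\in\check H^1(R,L)$, there is a $b'\in\check H^1(R,L')$ with the same image in $H^1(R)$.
Then $b$ differs from the restriction of $b'$ by $\delta f$ for some $f\in\check H^0(L)$.
Choose $f'\in\check H^0(L')$ with $f'|_{L_0}=f|_{L_0}$.
Then $b$ and $b'+\delta f'$ have the same image in $H^1(R,L_0)$, as required.
\end{proof}

\section{Arbitrary coefficients}

We use the following facts on abelian groups \cite[\S\S38, 54]{Fu}.
An algebraically compact group is a direct summand of any group containing it as a pure subgroup.
A group $G$ is {\it cotorsion} if $\Ext(\Q,G)=0$; then $\Ext(A,G)=0$ for all torsion-free $A$.
A torsion group is cotorsion if and only if it is the direct sum of a bounded group and a divisible group.
A torsion-free group is cotorsion if and only if it is algebraically compact.

Let us also note that $\tau_X$ is additive with respect to finite direct sums of coefficient groups.

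\subsection{Coefficients giving compact supports}

\begin{proposition} \label{sufficient}
If $G$ satisfies condition (3) of Theorem \ref{main-coeff}, then $\tau_X$ is surjective for every local compactum $X$.
\end{proposition}

\begin{proof}
The group $T$ is a finite direct sum of groups of the form $J^{(\alpha)}$, the direct sum of $\alpha$ copies of $J$, where
$J$ is a finite cyclic group or a Pr\"ufer group.
With coefficients $J^{(\alpha)}$, the subgroup $N_i(V)$ is the direct sum of $\alpha$ copies of the corresponding
subgroup of $H_n(W_i;J)$.
The latter group is a subquotient of a finite power of $J$, so it satisfies the minimum condition on subgroups.
Hence Lemma \ref{lifting}(a) applies.

The group $G_0$ is a pure subgroup, and hence a direct summand, of its Bohr compactification.
This is the Pontryagin dual of the discrete group $\Hom(G_0,\R/\Z)$, which is divisible; so it is torsion-free.
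We may therefore assume that $G_0$ is a torsion-free compact group.
Then $H_*(-;G_0)=H_*(-;\Z)\otimes G_0$.
For finitely generated $A$, the group $A\otimes G_0$ has a compact Hausdorff topology, natural in $A$.
This topologizes $H_n(W_i;G_0)$.
The subgroup $N_i(V)$ is the image of $A\otimes G_0$, where $A\subset H_n(W_i;\Z)$ is its integral counterpart.
So it is closed, and Lemma \ref{lifting}(b) applies.
\end{proof}

\subsection{Delayed null-sequences}
The next lemma turns a core which is not a support into a class that has no compact support at all.

\begin{lemma} \label{delay}
Let $Z$ be a local compactum, $C\subset Z$ a nonempty compactum and $n\ge1$.
Suppose that $z\in qH_n(Z)$ is carried by $C$, but does not come from $qH_n(C)$.
Then there is a local compactum $X$ such that $\tau_X$ is not surjective in degree $n$.
\end{lemma}

\begin{proof}
Let $C^+$ be the one-point compactification of the disjoint union of copies $C_1,C_2,\dots$ of $C$.
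For each $i$, attach a copy $Z_i$ of $Z$ to $C^+\x[0,\infty)$ along $C_i\x\{i\}$.
The $Z_i$ form a locally finite family, so the resulting space $X$ is a local compactum.
Let $z_i\in qH_n(X)$ be the image of $z$ under $Z=Z_i\subset X$.

Let $\phi\colon X\to P$ be a map into an ANR.
The sets $C_i\x\{0\}$ converge to a point, so $\phi$ is null-homotopic on $C_i\x\{0\}$ for all large $i$.
Then it is also null-homotopic on $C_i\x\{i\}$, and so $\phi_*z_i=0$.
Hence the finite sums $\phi_*x=\sum_i\phi_*z_i$ define a class $x\in qH_n(X)$.

The set $X_i=C_i\x[0,\infty)\cup Z_i$ is open and closed in $X$.
Let $r_i\colon X\to Z$ be the identity on $Z_i$, the projection to $C$ on $C_i\x[0,\infty)$, and a constant map into $C$
on $X\but X_i$.
Since $n\ge 1$, we have $(r_i)_*x=z$.
A compactum $K\subset X$ misses $Z_i$ for large $i$, and then $r_i(K)\subset C$.
So if $x$ came from $qH_n(K)$, then $z$ would come from $qH_n(C)$.
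\end{proof}

\subsection{Coefficients not giving compact supports}

\begin{proposition} \label{necessary}
Suppose that for every local compactum $Z$ and every nonempty compact $C\subset Z$, each class in $qH_1(Z;G)$ carried by $C$
comes from $qH_1(C;G)$.
Then $G$ satisfies condition (3) of Theorem \ref{main-coeff}.
\end{proposition}

\begin{proof}
Let $T$ be the torsion subgroup of $G$.
For a countable torsion-free group $A$, its Pontryagin dual $\hat A$ is the limit of the tori dual to the finitely generated
subgroups of $A$.
Hence $qH_1(\hat A;G)=\Hom(A,G)$.

\smallskip
{\it Step 1: $G$ is cotorsion.}
Take an exact sequence $0\to A'\to A\to\Q\to0$ with $A$ countable and free.
Let $Z$ be the mapping cylinder of $\hat A\to\hat A'$, and let $C=\hat A$.
Then $qH_1(Z;G)=\Hom(A',G)$.

Write $A$ as an increasing union of finitely generated subgroups $A_k$, and let $A_k'=A_k\cap A'$.
Since $A_k/A'_k$ is finitely generated and torsion-free, $A_k'$ is a direct summand of $A_k$.
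So $H_1(\hat A_k;G)\to H_1(\hat A'_k;G)$ is onto.
Suppose that $\phi\colon Z\to P$ is null-homotopic on $C$.
By continuity, for large $k$ it factors up to homotopy through a map $\hat A'_k\to P$ whose composition with
$\hat A_k\to\hat A_k'$ is null-homotopic.
Hence $\phi_*=0$ on $qH_1(Z;G)$.

Thus every class is carried by $C$.
By the hypothesis, $\Hom(A,G)\to\Hom(A',G)$ is onto, which means that $\Ext(\Q,G)=0$.

\smallskip
{\it Step 2: $T$ is cotorsion.}
Let $\Theta$ be the mapping telescope of self-maps of the circle of degrees $2,3,4,\dots$.
Then $H_1(\Theta;G)=\Q\otimes G$, and the image of the first circle is the subgroup $G/T$.
The solenoid $C=\hat\Q$ is the limit of the circles $C_k$ dual to $\frac1{k!}\Z$, and $C_k\to C_1$ has degree $k!$.
Identify $C_1$ with the first circle of $\Theta$, and let $Z$ be the mapping cylinder of $C\to C_1\subset\Theta$.
Then $qH_1(Z;G)=\Q\otimes G$.

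Given $h\in\Hom(\Q,G/T)$, let $z=h(1)\in G/T\subset qH_1(Z;G)$.
For each $k$ we have $z=k!\,h(1/k!)$, so $z$ lies in the image of $H_1(C_k;G)$.
If a map $\Theta\to P$ is null-homotopic when composed with $C\to\Theta$, then by continuity it is null-homotopic when
composed with some $C_k\to\Theta$.
So $z$ is carried by $C$.

By the hypothesis, there is an $h'\in\Hom(\Q,G)$ such that $h'(1)$ maps to $h(1)$.
Since $G/T$ is torsion-free, $h'$ is a lift of $h$.
Now the exact sequence
\[\Hom(\Q,G)\to\Hom(\Q,G/T)\to\Ext(\Q,T)\to\Ext(\Q,G)=0\]
shows that $\Ext(\Q,T)=0$.

It follows that $T$ is the direct sum of a bounded group and a divisible group, and that $G=G_0\oplus T$.
Here $G_0$ is torsion-free and cotorsion, hence algebraically compact.

\smallskip
{\it Step 3: $T$ has finitely many nonzero primary components.}
Suppose that the set $\Pi$ of primes $p$ for which $G$ contains an element $g_p$ of order $p$ is infinite.
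For $q\in\Pi$ and $k\ge1$ let $d_{q,k}$ be the largest divisor of $k$ that is prime to $q$.
Let $Z$ be the mapping telescope of self-maps of the torus $(\R/\Z)^\Pi$, where the $k$th map multiplies the $q$th coordinate
by $d_{q,k}$.
This is a local compactum.
The $q$th coordinate circles form a subtelescope $\Theta_q\subset Z$ with $H_1(\Theta_q;\Z)=\Z_{(q)}$, and the coordinate projections
give a retraction $\rho_q\colon Z\to\Theta_q$.
Let $C$ be the diagonal circle of the first torus, and $e_q$ its $q$th coordinate circle.

Let $\phi\colon Z\to P$ be a map into an ANR.
On the first torus it factors up to homotopy through the projection onto a finite set $\Pi_0$ of coordinates.
Hence $\phi_*[C]=\sum_{q\in\Pi_0}\phi_*[e_q]$ in $H_1(P;\Z)$.
The class $[e_q]\in H_1(\Theta_q;\Z)$ is divisible by every prime other than $q$.
So $\phi_*[C]$ is divisible by each $p\notin\Pi_0$, and $\phi_*([C]\otimes g_p)=0$ for such $p$.
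Therefore the finite sums
\[\phi_*z=\sum_{p\in\Pi}\phi_*([C]\otimes g_p)\]
define a class $z\in qH_1(Z;G)$, which is clearly carried by $C$.

By the hypothesis, $z=[C]\otimes g$ for some $g\in G$.
Applying $\rho_q$, we get $1\otimes g=1\otimes g_q$ in $\Z_{(q)}\otimes G$.
Let $t$ be the component of $g$ in $T$.
Since $\Z_{(q)}\otimes T$ is the $q$-primary part of $T$, the $q$-primary component of $t$ equals $g_q\ne0$.
This holds for all $q\in\Pi$, which is impossible for an element of finite order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-coeff}]
The implication (1)$\Rightarrow$(2) is trivial, and (3)$\Rightarrow$(1) is Proposition \ref{sufficient}.
If (2) holds, then it holds with $n=1$ by Lemma \ref{product}.
By Lemma \ref{delay}, the hypothesis of Proposition \ref{necessary} is then satisfied, and (3) follows.
\end{proof}

\end{document}
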